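\documentclass[prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\def\dd{\mathrm{d}}
\def\M{\mathcal{M}}
\def\sh{\hat s}
\def\tH{\hat t}
\def\uh{\hat u}
\def\eps{\epsilon}
\def\nn{\nonumber}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\re{Re}
\allowdisplaybreaks

\begin{document}

\title{Crossing at the Siegert point: a doubly-virtual GDH sum rule and\\ infinitely many superconvergence relations for $\gamma^\ast\gamma^\ast$ fusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At the Siegert point, forward light-by-light scattering reduces to three amplitudes. I show that crossing symmetry determines all three from $\gamma^\ast\gamma^\ast$ fusion, at arbitrary spacelike virtualities. The derivation needs only twice-subtracted dispersion relations, so it allows rising cross sections and leaves no free subtraction function. Adding the usual no-subtraction hypothesis for the helicity difference extends the Gerasimov--Drell--Hearn sum rule to two virtual photons. This evaluates separately the two integrals that Pascalutsa's spin sum rule equates. The new sum rule is checked analytically in scalar QED, at the first nonvanishing order in the virtualities. Without any no-subtraction hypothesis, I also obtain an infinite family of independent superconvergence relations, valid at all spacelike virtualities.
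\end{abstract}

\maketitle

\section{Introduction}

For a photon target, the Gerasimov--Drell--Hearn (GDH) sum rule~\cite{GDH} takes the form~\cite{GM,BBS,PV10,PPV}
\begin{equation}
\label{GDHreal}
\int_{\nu_0}^\infty \frac{\dd\nu}{\nu}\,\tau^a_{TT}(\nu,Q_1^2,0)=0 .
\end{equation}
Here $Q_i^2=-q_i^2$ are the photon virtualities, $\nu=q_1\cdot q_2$, and $\nu_0$ is the production threshold. The function $\tau^a_{TT}=\frac12(\sigma_0-\sigma_2)$ compares the fusion cross sections with total helicity 0 and 2~\cite{Budnev}. The sum rule is used to constrain meson transition form factors~\cite{PPV,DV}, but it requires one photon to be real. For two virtual photons the integral does not vanish. In the deep-inelastic limit it is governed by the axial anomaly~\cite{anomaly}.

For general virtualities, Pascalutsa~\cite{P25} observed that the eight forward light-by-light (LbL) amplitudes reduce to three at the Siegert point, $\nu=\nu_S\equiv Q_1Q_2$. With unsubtracted dispersion relations this gave
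\begin{subequations}
\label{old}
\begin{align}
\int_{\nu_0}^\infty\frac{\dd\nu}{\sqrt X}\Big[\tau^a_{TT}-\frac{\nu}{\nu_S}\tau^a_{TL}\Big]&=0,\label{oldspin}\\
\int_{\nu_0}^\infty\frac{\dd\nu}{\sqrt X}\Big[\nu\,\tau_{TT}-2\nu_S\,\tau_{TL}\Big]&=0,\label{oldtensor}
\end{align}
\end{subequations}
where $X=\nu^2-\nu_S^2$. The first relation equates two integrals without giving the value of either. The second has since been extended to spin-1 targets~\cite{PV26}. Its no-subtraction hypothesis, however, fails in one-loop QED, where the right-hand side is $-2\pi\alpha^2$ (see the revised version of Ref.~\cite{P25}). Further sum rules follow from the tensor decomposition of Colangelo \emph{et al.}~\cite{CHPS}, under assumptions on the falloff of the scalar functions. The forward dispersion relations also contain a subtraction function that they do not determine. It enters, for example, the Cottingham-like formula for the electromagnetic correction to hadronic vacuum polarization~\cite{Cott}.

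In this paper I use the fact that three dispersion relations pass through the Siegert point, at fixed $t$, fixed $u$ and fixed $s$. They can be written for a single scalar amplitude, which has a double zero there by gauge invariance. Two subtractions then cost nothing, and the three relations determine the three Siegert amplitudes.

Comparing crossed dispersion relations is a known idea. It produces the ``null constraints'' of Refs.~\cite{null}, which have been applied to real photons and to on-shell massive vectors~\cite{nullphoton}. The new ingredient here is a kinematical reduction that makes it work for spacelike photons of unequal virtualities, with absorptive parts needed only in the physical region.

Section~\ref{sec:HE} defines the amplitude and states the high-energy assumptions. Section~\ref{sec:Siegert} determines the Siegert amplitudes and the subtraction function. Section~\ref{sec:GDH} derives and tests the doubly-virtual GDH sum rule. Section~\ref{sec:tower} gives the infinite family of superconvergence relations, and Sec.~\ref{sec:concl} concludes.

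\section{Kinematics and high-energy behavior}
\label{sec:HE}

Let $\M(\eps_1,\eps_2,\eps_3,\eps_4)$ be the connected LbL amplitude of order $e^4$, with all momenta $q_i$ incoming. The underlying theory is taken to conserve parity and to have a mass gap, as QCD does. The metric is mostly negative, and $Q_{1,2}>0$.

Fix the spacelike unit vector $n=(0,0,0,1)$ and write
\begin{align}
\label{kin}
&q_i=\kappa_i\,n+k_i,\qquad k_i\cdot n=k_i^2=0,\qquad \sum_i k_i=0,\nn\\
&(\kappa_1,\kappa_2,\kappa_3,\kappa_4)=(Q_1,-Q_2,-Q_1,Q_2).
\end{align}
The $k_i$ are massless momenta in $2+1$ dimensions. Their invariants are
\begin{align}
\sh&=2k_1\cdot k_2=s+(Q_1-Q_2)^2,\nn\\
\tH&=2k_1\cdot k_3=t,\\
\uh&=2k_1\cdot k_4=u+(Q_1+Q_2)^2,\nn
\end{align}
with $\sh+\tH+\uh=0$. The Siegert point is $k_i=0$. We shall study the amplitude with all four photons polarized along $n$,
\begin{equation}
F(\sh,\tH,\uh)=\M(n,n,n,n).
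\end{equation}

To relate $F$ to helicity amplitudes, consider two photons with momenta $an+k$ and $bn+k'$, where
\begin{equation}
\label{pair}
k=\tfrac{\sqrt\omega}{2}(1,1,0,0),\qquad k'=\tfrac{\sqrt\omega}{2}(1,-1,0,0).
\end{equation}
They produce a state $H$ with momentum $P=(\sqrt\omega,0,0,a+b)$ and mass squared $M^2=\omega-(a+b)^2$. For this pair, $\nu=\omega/2-ab$. Let $f_H(a,b)=\M_H(n,n)$ be the fusion amplitude.

Boost along $n$ to the rest frame of $H$. The first photon then moves at an angle $\vartheta$ to the $z$ axis, with
\begin{equation}
\label{tilt}
\cos\vartheta=\frac{a-b}{\sqrt{\omega-4ab}},\qquad \sin\vartheta=\frac{M}{\sqrt{\omega-4ab}}.
\end{equation}
In this frame, let $\eps_T=(0,\cos\vartheta,0,-\sin\vartheta)$, and let $\eps_L,\eps_L'$ be the future-directed longitudinal polarization vectors of the two photons. Boosting back gives $n\cdot\eps_T=\gamma$, where $\gamma^2=\omega/(\omega-4ab)$.

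The vector $k$ is null, future-directed, orthogonal to $an+k$, and has no $y$ component. It also obeys $k\cdot\eps_T=-a\gamma$. These conditions fix $k=\gamma(a\,\eps_T+|a|\,\eps_L)$, and likewise for $k'$. By gauge invariance, $n$ may be replaced by $-k/a$ for the first photon and by $-k'/b$ for the second. Hence
\begin{equation}
\label{fH}
f_H(a,b)=\gamma^2\,\M_H\Big(\eps_T+\frac{a}{|a|}\eps_L,\ \eps_T+\frac{b}{|b|}\eps'_L\Big).
\end{equation}
Since $\gamma\to1$ at high energy, $F$ grows no faster than the ordinary helicity amplitudes.

Two assumptions will be used, each for all virtualities.
\begin{itemize}
\item[(A)] With any one of $\sh,\tH,\uh$ fixed in a small interval $(-\delta,0]$, the amplitude $F$ obeys a dispersion relation over the physical cuts with at most two subtractions.
\item[(B)] The forward helicity difference $\M_0-\M_2\equiv\M_{++,++}-\M_{+-,+-}$ obeys an unsubtracted dispersion relation.
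\end{itemize}
Assumption (A) expresses the usual analyticity at fixed, non-timelike momentum transfer, with growth slower than $\nu^2$. The growth condition is weaker than the Froissart bound~\cite{Froissart}. It permits Pomeron exchange and the fixed pole that spoils Eq.~\eqref{oldtensor}, and it needs no suppression of longitudinal photons. Assumption (B) is one of the two hypotheses behind Eq.~\eqref{oldspin}. It is used only in Sec.~\ref{sec:GDH}.

\section{Light-by-light scattering at the Siegert point}
\label{sec:Siegert}

At $k_i=0$ the amplitude is invariant under the Lorentz transformations that fix $n$. For polarizations orthogonal to $n$ it therefore has the form~\cite{P25}
\begin{align}
\label{three}
\M={}&C_s\,(\eps_1\cdot\eps_2)(\eps_3\cdot\eps_4)+C_t\,(\eps_1\cdot\eps_3)(\eps_2\cdot\eps_4)\nn\\
&+C_u\,(\eps_1\cdot\eps_4)(\eps_2\cdot\eps_3),
\end{align}
with coefficients that depend on $Q_1$ and $Q_2$.

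The four Ward identities give
\begin{equation}
F=\frac{\M(k_1,k_2,k_3,k_4)}{Q_1^2Q_2^2}.
\end{equation}
The Siegert point is a real Euclidean configuration, so the mass gap makes the LbL tensor analytic around it. By Lorentz invariance and parity, the Taylor series of $F$ contains only scalar products of the $k_i$. Its leading term follows from Eq.~\eqref{three}:
\begin{equation}
\label{zero}
F=\frac{C_s\,\sh^2+C_t\,\tH^{\,2}+C_u\,\uh^2}{4Q_1^2Q_2^2}+\dots,
\end{equation}
where the dots are at least cubic in $\sh,\tH,\uh$. The three Siegert amplitudes are thus second derivatives of $F$, and second derivatives are what twice-subtracted dispersion relations determine.

For the absorptive parts, choose the states $H$ to be eigenstates of $J_z$, which generates rotations about $n$. For $\lambda=0,1,2,\dots$, define
\begin{align}
\label{rho}
\rho_\lambda(a,b;a',b')={}&\frac12\sum_{H:\,|J_z|=\lambda}(2\pi)^4\delta^4(p_H-P)\nn\\
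&\times\re\big[f_H(a,b)f^\ast_H(a',b')\big],
\end{align}
where $a+b=a'+b'$ and the sum includes phase space. Rotating the final photon pair by an angle $\theta$ about $n$ multiplies its amplitude by $e^{-iJ_z\theta}$. The reflection $y\to-y$ pairs $J_z$ with $-J_z$. Unitarity therefore gives the absorptive part
\begin{equation}
\sum_\lambda\rho_\lambda\cos\lambda\theta=\sum_\lambda\rho_\lambda\,T_\lambda(\cos\theta),
\end{equation}
with $T_\lambda$ the Chebyshev polynomials.

The three channels are read off from Eq.~\eqref{kin}:
\begin{subequations}
\begin{align}
\rho^s_\lambda&=\rho_\lambda(Q_1,-Q_2;Q_1,-Q_2),\\
\rho^u_\lambda&=\rho_\lambda(Q_1,Q_2;Q_1,Q_2),\\
\rho^t_\lambda&=\rho_\lambda(Q_1,-Q_1;Q_2,-Q_2).
\end{align}
\end{subequations}
In the first two $\cos\theta=1+2\tH/\omega$, and in the third $\cos\theta=1+2\sh/\omega$. The densities $\rho^{s}_\lambda$ and $\rho^u_\lambda$ are nonnegative. The third is an overlap of two fusion amplitudes, each with equal virtualities. By the Cauchy--Schwarz inequality,
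\begin{equation}
\label{CS}
(\rho^t_\lambda)^2\le\rho^s_\lambda\big|_{Q_1,Q_1}\ \rho^s_\lambda\big|_{Q_2,Q_2}.
\end{equation}

Introduce the derivatives at fixed $\sh$, $\tH$ and $\uh$,
\begin{equation}
D_s=\partial_{\uh}-\partial_{\tH},\quad D_t=\partial_{\sh}-\partial_{\uh},\quad D_u=\partial_{\tH}-\partial_{\sh},
\end{equation}
and set $G_c=\frac\pi2D_c^2F$ for $c=s,t,u$. The two derivatives remove the subtraction terms. With $\eta=(-1)^\lambda$, assumption (A) gives
\begin{widetext}
\begin{subequations}
\label{DR}
\begin{align}
G_t&=\int\dd\omega\sum_\lambda T_\lambda\Big(1+\frac{2\tH}{\omega}\Big)\bigg[\frac{\rho^s_\lambda}{(\omega-\sh)^3}+\frac{\rho^u_\lambda}{(\omega-\uh)^3}\bigg], &&-\delta<\tH\le0,\label{DRt}\\
G_u&=\int\dd\omega\sum_\lambda T_\lambda\Big(1+\frac{2\uh}{\omega}\Big)\bigg[\frac{\eta\,\rho^s_\lambda}{(\omega-\sh)^3}+\frac{\eta\,\rho^t_\lambda}{(\omega-\tH)^3}\bigg], &&-\delta<\uh\le0,\\
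G_s&=\int\dd\omega\sum_\lambda T_\lambda\Big(1+\frac{2\sh}{\omega}\Big)\bigg[\frac{\eta\,\rho^u_\lambda}{(\omega-\uh)^3}+\frac{\rho^t_\lambda}{(\omega-\tH)^3}\bigg], &&-\delta<\sh\le0.
\end{align}
\end{subequations}
\end{widetext}
All thresholds lie at $\omega>0$. We take $\delta$ smaller than the lowest one, so that every scattering angle is physical.

Define the even and odd moments
\begin{equation}
\label{EO}
E_c=\int\frac{\dd\omega}{\omega^3}\sum_{\lambda\ \rm even}\rho^c_\lambda,\qquad
O_c=\int\frac{\dd\omega}{\omega^3}\sum_{\lambda\ \rm odd}\rho^c_\lambda .
\end{equation}
They converge absolutely. For $c=s,u$ this follows from positivity and Eq.~\eqref{DRt}, and for $c=t$ from Eq.~\eqref{CS}. Evaluating Eqs.~\eqref{DR} at the origin and using Eq.~\eqref{zero}, we find
\begin{align}
C_s+C_u&=N\,(E_s+O_s+E_u+O_u),\nn\\
C_s+C_t&=N\,(E_s-O_s+E_t-O_t),\\
C_t+C_u&=N\,(E_u-O_u+E_t+O_t),\nn
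\end{align}
where $N=4Q_1^2Q_2^2/\pi$. The solution is the first main result:
\begin{equation}
\label{master}
\boxed{\begin{aligned}
C_s&=N\,(E_s+O_u-O_t),\\
C_t&=N\,(E_t-O_s-O_u),\\
C_u&=N\,(E_u+O_s+O_t).
\end{aligned}}
\end{equation}
It holds under (A) alone, for all $Q_1$ and $Q_2$. The growth condition cannot be relaxed to allow $\nu^2$ itself: a contact interaction $(F_{\mu\nu}F^{\mu\nu})^2$ grows at that rate, shifts the $C_c$, and has no absorptive part.

Through Eq.~\eqref{three}, this fixes all eight forward amplitudes at $\nu_S$. If their dispersion relations are subtracted at that point, no free function remains. In particular, the traced amplitude of Ref.~\cite{Cott}, $\M_{\rm tr}=g_{\mu_1\mu_3}g_{\mu_2\mu_4}\M^{\mu_1\mu_2\mu_3\mu_4}$, equals $9C_t+3C_s+3C_u$ at $\nu_S$. Its subtraction function is therefore
\begin{equation}
\label{sub}
\M_{\rm tr}(\nu_S)=3N\big[3E_t+E_s+E_u-2(O_s+O_u)\big].
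\end{equation}

Two combinations of the moments are inclusive. Insert Eq.~\eqref{fH} into Eq.~\eqref{rho} and sum over $\lambda$. Terms with an odd number of vectors $\eps_T$ vanish by axial symmetry. What remains is\footnote{The sign of $\tau_{TL}$ is that of Eq.~\eqref{oldtensor}. In forward kinematics, $\im[\M(\eps_T,\eps_T,\eps_L,\eps_L')+\M(\eps_T,\eps_L',\eps_L,\eps_T)]=-4\sqrt X\,\tau_{TL}$.}
\begin{equation}
\label{incl}
I_{s,u}\equiv E_{s,u}+O_{s,u}=\int_{\nu_0}^\infty\dd\nu\,\frac{\Sigma\pm4\tau_{TL}}{2\sqrt X\,(\nu\pm\nu_S)},
\end{equation}
with the upper signs for $I_s$. Here $\Sigma=\sigma_\parallel+\sigma_{TL}+\sigma_{LT}+\sigma_{LL}$, and $\sigma_\parallel$ refers to parallel linear polarizations.

Write $I_{ij}$ for $I_s+I_u$ at virtualities $Q_i^2,Q_j^2$. Positivity and Eq.~\eqref{CS} then bound the subtraction function by inclusive data alone:
\begin{equation}
\Big|\frac{\M_{\rm tr}(\nu_S)}{3N}+\frac{I_{12}}2\Big|\le\frac32I_{12}+3\sqrt{I_{11}I_{22}} .
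\end{equation}

Separating even from odd $\lambda$ requires the spin state of $H$. For a narrow meson of spin $J$, let $h_\Lambda$ be the amplitude on the right of Eq.~\eqref{fH}, for spin projection $\Lambda$ along the first photon. It is a linear combination of the usual transition form factors. Then
\begin{equation}
f_{J_z}=\gamma^2\sum_\Lambda d^J_{J_z\Lambda}(\vartheta)\,h_\Lambda .
\end{equation}
Pseudoscalar mesons do not contribute, because all momenta and polarizations in $f_H$ lie in one hyperplane.

The real-photon limit checks the normalization. Bose symmetry gives $f_H(b,a)=\eta f_H(a,b)$, so the $O_c$ vanish as $Q_i\to0$, while each $E_c$ tends to $\int\dd s\,\sigma_\parallel/s^2$. The effective Lagrangian $c_1(F_{\mu\nu}F^{\mu\nu})^2$ gives $C_c=32c_1Q_1^2Q_2^2$. Equation~\eqref{master} thus reproduces the known sum rule $c_1=\frac1{8\pi}\int\dd s\,\sigma_\parallel/s^2$~\cite{PV10,PPV}.

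\section{Derivation of the doubly-virtual GDH sum rule}
\label{sec:GDH}

Contracting Eq.~\eqref{three} with circular polarizations gives $\M_0=C_t+C_s$ and $\M_2=C_t+C_u$ at the Siegert point. The difference $\M_0-\M_2$ is odd in $\nu$ and has imaginary part $4\sqrt X\,\tau^a_{TT}$. Assumption (B), evaluated at $\nu_S$, therefore reads
\begin{equation}
\label{Gamma}
C_s-C_u=\frac{8\nu_S}{\pi}\,\Gamma,\qquad
\Gamma\equiv\int_{\nu_0}^\infty\dd\nu\,\frac{\tau^a_{TT}}{\sqrt X}.
\end{equation}
The same difference was obtained in Eq.~\eqref{master} from the two crossed dispersion relations. Equating the two expressions gives the second main result:
\begin{equation}
\label{GDHnew}
\boxed{\begin{aligned}
&\int_{\nu_0}^\infty\dd\nu\,\frac{\tau^a_{TT}(\nu,Q_1^2,Q_2^2)}{\sqrt{\nu^2-Q_1^2Q_2^2}}\\
&\quad=\frac{Q_1Q_2}{2}\big(E_s-O_s-E_u+O_u-2O_t\big).
\end{aligned}}
\end{equation}
Both sides are integrals over physical fusion processes. As $Q_2\to0$ with finite moments, the right-hand side vanishes and Eq.~\eqref{GDHreal} is recovered.

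The derivation does not use the no-subtraction hypothesis for $\tau^a_{TL}$. If that hypothesis also holds, Eq.~\eqref{GDHnew} gives the value of each of the two terms in Eq.~\eqref{oldspin}. Pseudoscalar mesons appear only on the left, so the sum rule ties their doubly-virtual form factors to those of the other states. It also implies the inclusive bound
\begin{equation}
|\Gamma|\le\tfrac12Q_1Q_2\big(I_{12}+2\sqrt{I_{11}I_{22}}\big).
\end{equation}

At equal virtualities, $Q_1=Q_2=Q$, we have $O_u=0$ and $\rho^t_\lambda=\rho^s_\lambda$. Then $2\Gamma/Q^2=I_s-I_u-4O_s$, with $0\le O_s\le I_s$, so that
\begin{equation}
-3I_s-I_u\le\frac{2\Gamma}{Q^2}\le I_s-I_u .
\end{equation}
In this case $C_t=C_s$, and the subtraction function becomes fully inclusive:
\begin{equation}
\label{subequal}
\M_{\rm tr}(\nu_S)=\frac{30Q^4}{\pi}(I_s+I_u)+\frac{36Q^2}{\pi}\,\Gamma .
\end{equation}

Let us test Eq.~\eqref{GDHnew} in one-loop scalar QED with mass $m$, at the first nonvanishing order in $Q_i/m$.

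\emph{Left-hand side.} For polarizations orthogonal to all momenta, the worldline formula~\cite{Schubert} gives
\begin{align}
\M_0-\M_2&=-4\alpha^2\big\{\ln\Delta(\nu)-\ln\Delta(-\nu)\big\},\nn\\
\Delta(\nu)&=m^2+Q_1^2g_{13}+Q_2^2g_{24}+\nu L .
\end{align}
Here $g_{ij}=|z_i-z_j|(1-|z_i-z_j|)$ and $L=g_{12}+g_{34}-g_{14}-g_{23}$. The braces denote integration over $z_i\in[0,1]$ with weight $[\delta(z_1-z_2)-1][\delta(z_3-z_4)-1]$. The amplitude grows at most logarithmically, so (B) holds.

Now expand in $1/m^2$. The integrals $\{Lg_{13}^j\}$ and $\{Lg_{24}^j\}$ vanish, since each of their terms is independent of one $z_i$. The leading contributions come from
\begin{align}
\{L^3\}&=-\tfrac2{35}+\tfrac1{35}=-\tfrac1{35},\nn\\
\{Lg_{13}g_{24}\}&=-\tfrac1{70}+\tfrac{17}{1260}=-\tfrac1{1260}.
\end{align}
The two terms in each line come from two delta functions and from one, respectively. Thus
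\begin{equation}
\M_0-\M_2\simeq\frac{8\alpha^2}{3m^6}\Big(\frac{\nu^3}{35}+\frac{\nu\,Q_1^2Q_2^2}{210}\Big),
\end{equation}
and Eq.~\eqref{Gamma} gives
\begin{equation}
\label{lhs}
\Gamma\simeq\frac{\pi\alpha^2Q_1^2Q_2^2}{90\,m^6}.
\end{equation}

\emph{Right-hand side.} In the rest frame of the produced pair, let $v$ be the velocity of one scalar along the collision axis. Let $p_T$ be its transverse momentum and $\psi$ its azimuth measured from $\eps_T$. Put $m_T^2=m^2+p_T^2$ and $\xi=p_T^2/m_T^2$, so that $\nu\simeq2m_T^2/(1-v^2)$. To leading order in the virtualities, the tree amplitudes in units of $e^2$ are
\begin{align}
&h_{TT}=2-4\xi\cos^2\psi,\qquad h_{LL}=\nu_S\,\frac{2v^2-1}{m_T^2},\nn\\
&\frac{h_{LT}}{Q_1}=-\frac{h_{TL}}{Q_2}=\frac{2vp_T\cos\psi}{m_T^2}.
\end{align}
The measure in Eqs.~\eqref{rho} and \eqref{EO} becomes
\begin{equation}
\int\!\dd\mu=\frac{\pi\alpha^2}{32m^4}\int_{-1}^1\!\dd v\,(1-v^2)^2\!\int_0^1\!\dd\xi\,(1-\xi)\!\int\!\frac{\dd\psi}{2\pi}.
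\end{equation}
Expanding Eq.~\eqref{incl} to first order in $\nu_S$ gives
\begin{align}
I_s-I_u&\simeq-2\!\int\!\dd\mu\Big[\frac{\nu_S}{\nu}h_{TT}^2+2h_{TT}h_{LL}+2h_{TL}h_{LT}\Big]\nn\\
&=\frac{41}{1575}\,\frac{\pi\alpha^2\nu_S}{m^6}.
\end{align}

For the odd moments, use the frame of Eq.~\eqref{pair}, with scalar momenta $p$ and $p'$. The exact tree amplitude is
\begin{equation}
\frac{f_H}{e^2}=2-\frac{2\nu(4r^2-ab)-4(a-b)\,r\,w}{\nu^2-w^2},
\end{equation}
where $2r=p_z-p_z'$ and $w=(a-b)r+\sqrt\omega\,p_x$. Odd $\lambda$ selects the part odd in $p_x$. To leading order this part is $-(a-b)\,h_{TT}\,vp_T\cos\psi/m_T^2$. Hence $O_{s,u}\simeq(Q_1\pm Q_2)^2\,\Omega$ and $O_t\simeq4\nu_S\Omega$, with
\begin{equation}
\Omega=\int\dd\mu\,\frac{v^2\xi\cos^2\psi}{m_T^2}\,h_{TT}^2=\frac{\pi\alpha^2}{4200\,m^6}.
\end{equation}
The right-hand side of Eq.~\eqref{GDHnew} is then
\begin{equation}
\frac{\nu_S}2\big(I_s-I_u-16\nu_S\Omega\big)=\frac{41-6}{1575}\,\frac{\pi\alpha^2\nu_S^2}{2m^6},
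\end{equation}
which equals Eq.~\eqref{lhs}. All three channels are needed for this agreement.

\section{New superconvergence relations for $\gamma^\ast\gamma^\ast$ fusion}
\label{sec:tower}

We now drop (B). The three functions $G_c$ are second derivatives of one function of two variables. Since $D_s+D_t+D_u=0$, they satisfy
\begin{equation}
\label{tower}
\boxed{\begin{aligned}
D_s(G_u-G_t)+(D_u-D_t)\,G_s&=0,\\
D_t(G_u-G_s)+(D_u-D_s)\,G_t&=0.
\end{aligned}}
\end{equation}
Each Taylor coefficient of these identities at the Siegert point is a superconvergence relation. To write them out, use $T_\lambda(1+2x)=\sum_jt_j(\lambda)\,x^j$, with
\begin{equation}
t_j(\lambda)=\frac{4^j}{(2j)!}\prod_{i=0}^{j-1}(\lambda^2-i^2).
\end{equation}
The part of $G_t$ that is homogeneous of degree $p$ is
\begin{align}
\label{Gp}
G_t^{(p)}={}&\sum_{j=0}^p\binom{p-j+2}{2}\,\tH^{\,j}\int\frac{\dd\omega}{\omega^{p+3}}\nn\\
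&\times\sum_\lambda t_j(\lambda)\big[\rho^s_\lambda\,\sh^{\,p-j}+\rho^u_\lambda\,\uh^{\,p-j}\big].
\end{align}
The polynomials $G_u^{(p)}$ and $G_s^{(p)}$ follow from Eqs.~\eqref{DR} in the same way.

This expansion needs no further hypothesis. To see this, we show by induction that the moments
\begin{equation}
\mu_j=\int\frac{\dd\omega}{\omega^{j+3}}\sum_\lambda t_j(\lambda)\,(\rho^s_\lambda+\rho^u_\lambda)
\end{equation}
are finite. We already know that $\mu_0<\infty$. Suppose that $\mu_0,\dots,\mu_j$ are finite, and set $\sh=0$ in Eq.~\eqref{DRt}. The bound $|T^{(i)}_\lambda(x)|\le T_\lambda^{(i)}(1)$ on $[-1,1]$ allows us to differentiate $j$ times in $\tH$ under the integral.

The difference quotient of this $j$th derivative stays bounded as $\tH\to0^-$, because $G_t$ is analytic at the origin. All its terms are controlled by $\mu_0,\dots,\mu_j$, except the one containing
\begin{equation}
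\frac{T^{(j)}_\lambda(1)-T^{(j)}_\lambda(1+2\tH/\omega)}{|\tH\,|}\ge0 .
\end{equation}
That term must then be bounded too, and Fatou's lemma gives $\mu_{j+1}<\infty$. Equation~\eqref{CS} extends the conclusion to $|\rho^t_\lambda|$. All three of Eqs.~\eqref{DR} can therefore be differentiated to any order at the origin, with absolutely convergent results.

For each $p\ge1$, Eqs.~\eqref{tower} give exactly $2p$ independent relations, with weight $\omega^{-p-3}$. Indeed, the three polynomials $G^{(p)}_c$ have $3(p+1)$ coefficients. These are independent functionals of the densities, because $t_0,\dots,t_p$ are linearly independent both on even and on odd $\lambda$. Equations~\eqref{tower} are the integrability conditions for the matrix
\begin{equation}
\begin{pmatrix}G_s&\frac12(G_u-G_s-G_t)\\ \frac12(G_u-G_s-G_t)&G_t\end{pmatrix}
\end{equation}
to be a Hessian with respect to $D_s$ and $D_t$. Their solutions of degree $p$ correspond to homogeneous polynomials of degree $p+2$, a space of dimension $p+3$. This leaves $3(p+1)-(p+3)=2p$ conditions. Every solution is a Hessian, so crossing imposes no further linear condition on these Taylor coefficients.

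For the lowest order, write $\langle h\rangle_c=\int\dd\omega\,\omega^{-4}\sum_\lambda h\,\rho^c_\lambda$. Then
\begin{align}
G_t^{(1)}&=2\tH\big(\langle\lambda^2\rangle_s+\langle\lambda^2\rangle_u\big)+3\sh\langle1\rangle_s+3\uh\langle1\rangle_u,\nn\\
G_u^{(1)}&=2\uh\big(\langle\eta\lambda^2\rangle_s+\langle\eta\lambda^2\rangle_t\big)+3\sh\langle\eta\rangle_s+3\tH\langle\eta\rangle_t,\nn\\
G_s^{(1)}&=2\sh\big(\langle\eta\lambda^2\rangle_u+\langle\lambda^2\rangle_t\big)+3\uh\langle\eta\rangle_u+3\tH\langle1\rangle_t .
\end{align}
Only two combinations per channel survive in Eqs.~\eqref{tower}:
\begin{align}
e_c&=\int\frac{\dd\omega}{\omega^4}\sum_{\lambda\ \rm even}\lambda^2\rho^c_\lambda,\nn\\
o_c&=\int\frac{\dd\omega}{\omega^4}\sum_{\lambda\ \rm odd}(\lambda^2-1)\,\rho^c_\lambda .
\end{align}
The first two members of the family are
\begin{subequations}
\label{lowest}
\begin{align}
0&=2e_s-e_u-e_t+3(o_u-o_t),\\
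0&=e_s+e_u-2e_t+3(o_s+o_u).\label{lowestb}
\end{align}
\end{subequations}

Only states of spin $J\ge2$ contribute to these relations. Equations~\eqref{lowestb} and \eqref{CS} bound their production at unequal virtualities by their production at equal ones:
\begin{equation}
e_s+e_u+3(o_s+o_u)\le2\sqrt{e_s|_{Q_1,Q_1}\;e_s|_{Q_2,Q_2}},
\end{equation}
where every term on the left is nonnegative. For $Q_1=Q_2$, both of Eqs.~\eqref{lowest} reduce to $e_s=e_u+3o_s$.

As a check of the algebra, take
\begin{equation}
F=\frac1{(1-\sh)(1-\tH)}-1-\sh-\tH,
\end{equation}
which satisfies (A). Its $s$- and $t$-channel absorptive parts both equal $2\pi\delta(\omega-1)/(3-\cos\theta)$, and the $u$ channel is empty. One finds $e_s=e_t=3\pi/16$ and $o_s=o_t=\pi/16$, in agreement with Eqs.~\eqref{lowest}. Moreover $E_s=E_t=3\pi/4$ and $O_s=O_t=\pi/4$. Equations~\eqref{zero} and \eqref{master} then give the correct quadratic term, $\frac12(\sh^2+\tH^{\,2}+\uh^2)$.

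\section{Conclusions and outlook}
\label{sec:concl}

Near the Siegert point, one component of the LbL tensor behaves as a massless scalar amplitude in $2+1$ dimensions with a double zero. Crossing symmetry then has three consequences, each valid for arbitrary spacelike virtualities:
\begin{itemize}
\item The three Siegert amplitudes, and with them all forward subtraction functions, are fixed by $\gamma^\ast\gamma^\ast$ fusion, Eq.~\eqref{master}.
\item The GDH sum rule extends to two virtual photons, Eq.~\eqref{GDHnew}.
\item There are $2p$ independent superconvergence relations at every order $p\ge1$, Eq.~\eqref{tower}.
\end{itemize}
The first and third rest on twice-subtracted dispersion relations. The second also uses the GDH no-subtraction hypothesis. As for other sum rules of this kind, these properties are assumed here and are not derived from QCD.

Compared with Eqs.~\eqref{old}, the new relations use non-forward dispersion relations and, in general, need spin information about the produced state. For meson resonances that information is contained in the transition form factors. Equations~\eqref{GDHnew} and \eqref{lowest} can therefore be imposed on models of hadronic LbL scattering, in particular on their axial-vector and tensor form factors. Equation~\eqref{sub} supplies the subtraction function in the Cottingham-like formula of Ref.~\cite{Cott}. Since the Siegert point is Euclidean, the inclusive relation~\eqref{subequal} can also be compared with lattice calculations of the forward amplitudes~\cite{lattice}.

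\end{document}
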